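\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corr}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Sz}{Sz}

\begin{document}

\title[Large SPR subspaces of $C(K)$: a short proof]{A short construction of large subspaces of $C(K)$ that do stable phase retrieval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garc\'ia-S\'anchez, de Hevia and Taylor proved that $C(K)$ has an infinite-dimensional subspace doing stable phase retrieval (SPR) exactly when $K''\neq\varnothing$, and that higher Cantor--Bendixson derivatives of $K$ yield isometric SPR copies of $C[1,\omega^\alpha]$. We give a short, self-contained proof of both theorems, for real and complex scalars together. It keeps the real constant $3$, gives the complex constant $10$, and weakens the complex hypothesis. The same argument determines which spaces $C(K)$ contain an isomorphic SPR copy of $C[1,\omega^\alpha]$.
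\end{abstract}

\maketitle

\section{Introduction}

A detector in an optical or crystallographic experiment records the intensity of a wave and loses its phase. \emph{Phase retrieval} is the task of recovering a function $f$ from $|f|$, given that $f$ belongs to a known linear space. At best this can be done up to a unimodular factor, and since measurements are noisy one wants the recovery to be Lipschitz. Freeman, Oikhberg, Pineau and Taylor \cite{FOPT} studied this problem in general Banach lattices. Here we are concerned with the space $C(K)$ of continuous functions on a compact Hausdorff space $K$, with the supremum norm. Scalars may be real or complex throughout.

\subsection{Summary of the results}

\begin{defi}
A subspace $E\subseteq C(K)$ does \emph{$C$-stable phase retrieval} (\emph{$C$-SPR}) if
\begin{equation}\label{eq:SPR}
\min_{|\lambda|=1}\|f-\lambda g\|\le C\,\bigl\||f|-|g|\bigr\|\qquad (f,g\in E).
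\end{equation}
It is an \emph{SPR subspace} if this holds for some $C$. A linear embedding into $C(K)$ is called $C$-SPR if its range does $C$-SPR.
\end{defi}

The supply of SPR subspaces is governed by the Cantor--Bendixson derivatives $K^{(\alpha)}$. The first result of this kind is due to \cite[Theorem 6.1]{FOPT} for real scalars, and to Garc\'ia-S\'anchez, de Hevia and Taylor \cite[Theorem 1.3]{GHT} for complex scalars.

\begin{theorem}\label{thm:existence}
Over either field, these conditions on a compact Hausdorff space $K$ are equivalent:
\begin{enumerate}[(i)]
\item $K'$ is infinite, that is, $K''\neq\varnothing$;
\item some SPR subspace of $C(K)$ is isometric to $c_0$;
\item some SPR subspace of $C(K)$ has infinite dimension.
\end{enumerate}
\end{theorem}

The real case prompted the following question.

\begin{question}[{\cite[Question 6.4]{FOPT}}]\label{question}
Must $C(K)$ contain an SPR copy of $C[1,\omega^\alpha]$ whenever $K^{(\alpha)}$ is infinite?
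\end{question}

Garc\'ia-S\'anchez and de Hevia \cite{GH} treated isometric copies for finite $\alpha$. The main theorem of \cite{GHT} covers all countable ordinals, and we prove it in the form below. Here $\alpha\odot2=\alpha\oplus\alpha$, where $\oplus$ is the natural sum.

\begin{theorem}\label{thm:main}
Let $\alpha$ be a countable ordinal and let $K$ be a compact Hausdorff space with $K^{(\alpha\odot2)}\ne\varnothing$. Then there is a linear isometric embedding $C[1,\omega^\alpha]\to C(K)$ which is $3$-SPR for real scalars and $10$-SPR for complex scalars.
\end{theorem}

The real statement is \cite[Theorems 1.5 and 3.5]{GHT}. The complex statement improves \cite[Theorem 3.7]{GHT}, which requires two points in $K^{(\alpha\odot2)}$ and leaves the constant unspecified. Because one point is enough, the implication (i)$\Rightarrow$(ii) of Theorem~\ref{thm:existence} becomes a consequence of the case $\alpha=1$.

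As a by-product we settle the isomorphic form of Question~\ref{question} for countable $\alpha$ (Corollary~\ref{cor:iso}). The answer depends on $\alpha$, and is negative for $\alpha=\omega$.

\subsection{Outline of the proof and relation to earlier work}

Put $L=[1,\omega^\alpha]$. As in \cite{FOPT,GH,GHT}, we record averages of pairs of values of $f\in C(L)$. In \cite{GHT} these averages are placed in an ordinal interval by two nested transfinite inductions with seven cases, and then moved to $K$ by a further induction from \cite{GH}. Stability is deduced from characterizations of SPR subspaces. In the complex case this takes the criterion of \cite{CGH} and a long case analysis. Two observations remove these steps.

First, the averages already form a continuous function on $L\times L$, and ranks in a product combine by the natural sum, a fact that goes back to Telg\'arsky \cite{Tel}. So it is enough to move functions from a countable compact space to $K$. Lemma~\ref{lem:transfer} does this by one induction with no cases. That lemma is a version of \cite[Proposition 3.5]{GH}, and its gluing construction comes from Rondo\v{s} and Sobota \cite[Section 3]{RS}. We prove it in full.

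Second, \eqref{eq:SPR} can be checked directly by fixing the phase at a point where $|f|$ is maximal (Lemma~\ref{lem:estimate}). Reading relative phases from interferences by polarization is a standard device; see for instance \cite{ABFM}. We give one of the two values the weight $e^{i\pi/4}$. The pairs $(s,t)$ and $(t,s)$ then measure two orthogonal directions, so one copy of $L\times L$ serves in the complex case too.

The proofs of Theorems~\ref{thm:existence} and~\ref{thm:main} use only Urysohn's lemma and the elementary facts about ordinals that we now recall.

We write $K'$ for the set of non-isolated points of $K$, and set $K^{(0)}=K$ and $K^{(\xi+1)}=(K^{(\xi)})'$, taking intersections at limit ordinals. Ordinal intervals carry the order topology, and $[1,\omega^\alpha]^{(\alpha)}=\{\omega^\alpha\}$. The natural sum $\xi\oplus\eta$ is formed by adding the Cantor normal forms of $\xi$ and $\eta$ coefficient by coefficient. Since normal forms are compared lexicographically, $\oplus$ is strictly increasing in each variable.

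\section{Conditions for SPR in real and complex \texorpdfstring{$C(K)$}{C(K)}-spaces}

\subsection{A sufficient condition}

From now on, let
\[
\zeta=1\quad\text{for real scalars},\qquad \zeta=e^{i\pi/4}\quad\text{for complex scalars}.
\]
The next lemma takes the place of \cite[Lemma 2.6]{GHT}.

\begin{lemma}\label{lem:estimate}
Let $K,L$ be compact Hausdorff spaces and let $T:C(L)\to C(K)$ be a linear contraction. Suppose that each of the functionals
\[
f\mapsto f(t),\qquad f\mapsto\tfrac12\bigl(f(s)+\zeta f(t)\bigr)\qquad(s,t\in L)
\]
has the form $f\mapsto Tf(x)$ for some $x\in K$. Then $T$ is an isometric embedding, and it is $3$-SPR for real scalars and $10$-SPR for complex scalars.
\end{lemma}

\begin{proof}
Every value of $f$ is a value of $Tf$, so $T$ is isometric. Let $f,g\in C(L)$ and $\eps=\bigl\||Tf|-|Tg|\bigr\|$. By symmetry and scaling we may assume that $\|g\|\le\|f\|=1$. Choose $s\in L$ with $|f(s)|=1$. Multiplying $f$ and $g$ by unimodular scalars, we may also assume that $f(s)=1$ and $g(s)=b\ge0$. Then $0\le1-b\le\eps$.

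Fix $t\in L$ and put $z=f(t)$, $w=g(t)$. Thus $|z|,|w|\le1$ and $\bigl||z|-|w|\bigr|\le\eps$. The pairs $(s,t)$ and $(t,s)$ give $\bigl||1+\eta z|-|b+\eta w|\bigr|\le2\eps$ for $\eta=\zeta$ and $\eta=\bar\zeta$, respectively. Replacing $b$ by $1$, we get
\begin{equation}\label{eq:three}
\bigl||1+\eta z|-|1+\eta w|\bigr|\le3\eps\qquad(\eta=\zeta,\bar\zeta).
\end{equation}

For real scalars, $1+z$ and $1+w$ are nonnegative, so \eqref{eq:three} says that $|z-w|\le3\eps$.

For complex scalars, subtract from $2\re(\eta z)=|1+\eta z|^2-|z|^2-1$ the same identity for $w$, and factor the two differences of squares. This gives
\[
2\bigl|\re\bigl(\eta(z-w)\bigr)\bigr|\le4\cdot3\eps+2\cdot\eps=14\eps\qquad(\eta=\zeta,\bar\zeta).
\]
Since $\zeta,\bar\zeta$ is an orthonormal basis of $\C=\R^2$, it follows that $|z-w|\le7\sqrt2\,\eps\le10\eps$.

As $t$ was arbitrary, $\|Tf-Tg\|=\|f-g\|$ is at most $3\eps$ or $10\eps$, respectively.
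\end{proof}

\begin{rem}
The lemma also recovers the embedding half of \cite[Theorem 2.10]{GHT}. A non-scattered $K$ maps continuously onto $[0,1]$ by \cite{PS}, so there is a continuous surjection $(\theta,\sigma,\tau):K\to[0,1]^3$. The operator $Tf=\theta\cdot(f\circ\sigma)+\zeta(1-\theta)\cdot(f\circ\tau)$ satisfies the hypothesis with $L=[0,1]$. By the Banach--Mazur theorem, $C(K)$ then contains an isometric SPR copy of every separable Banach space.
\end{rem}

\subsection{A necessary condition}

For $\gamma=1$ the following is essentially the gliding hump argument of \cite[Theorem 6.1]{FOPT} and \cite[Proposition 2.2]{GH}. Allowing any $\gamma$ does not lengthen it.

\begin{lemma}\label{lem:necessary}
Let $\gamma$ be an ordinal with $K^{(\gamma+\gamma)}=\varnothing$, and let $E$ be an SPR subspace of $C(K)$. Then $E$ embeds isomorphically into $C(F)$ for some closed $F\subseteq K$ with $F^{(\gamma)}=\varnothing$.
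\end{lemma}

\begin{proof}
Suppose not, and let $0<\eps<1$. For every closed $F$ with $F^{(\gamma)}=\varnothing$, the restriction map $E\to C(F)$ is not bounded below, so some norm-one element of $E$ has modulus less than $\eps$ on $F$. Apply this first to $F=K^{(\gamma)}$, obtaining $f$. Apply it next to $F=\{|f|\ge\eps\}$, which satisfies $F^{(\gamma)}\subseteq F\cap K^{(\gamma)}=\varnothing$, obtaining $g$. Then $\min(|f|,|g|)<\eps$ everywhere, so
\[
\bigl\||f+g|-|f-g|\bigr\|\le2\eps.
\]
On the other hand, let $|\lambda|=1$. Evaluating at a point where $|f|=1$ and at a point where $|g|=1$, we find
\begin{align*}
\|(f+g)-\lambda(f-g)\|&=\|(1-\lambda)f+(1+\lambda)g\|\\
&\ge\max(|1-\lambda|,|1+\lambda|)-2\eps\ge1-2\eps.
\end{align*}
For small $\eps$ this contradicts \eqref{eq:SPR}.
\end{proof}

\section{SPR embeddings of \texorpdfstring{$C[1,\omega^\alpha]$}{C[1,omega\^{}alpha]}}

\subsection{Proofs of the main theorems}

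Call an ordinal-valued function $\rho$ on a topological space $M$ a \emph{rank} if every point of $M$ is a strict local maximum of $\rho$. If $\rho$ has a strict global maximum on a set $A\subseteq M$, call the point where it is attained the \emph{top} of $A$. Thus every point is the top of all its sufficiently small neighborhoods.

\begin{lemma}\label{lem:transfer}
Let $M$ be a countable compact Hausdorff space with a rank $\rho$ and a top $p$. Let $U\subseteq K$ be an open set meeting $K^{(\rho(p))}$. Then there are a linear map $S:C(M)\to C(K)$ and points $x_m\in U$ $(m\in M)$ such that, for every $f\in C(M)$,
\begin{enumerate}[(a)]
\item $Sf(x_m)=f(m)$ for all $m\in M$;
\item $Sf$ vanishes outside $U$ and takes its values in $\conv\bigl(f(M)\cup\{0\}\bigr)$.
\end{enumerate}
In particular, $S$ is a contraction.
\end{lemma}

\begin{proof}
We use induction on $\rho(p)$. The sequences below may be finite, and they are empty when $M=\{p\}$.

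Being countable and compact Hausdorff, $M$ has a base of clopen sets. Enumerate $M\setminus\{p\}$. Recursively, let $p_n$ be the first point of this list outside $M_1\cup\dots\cup M_{n-1}$, and let $M_n$ be a clopen set with top $p_n$ that misses $\{p\}\cup M_1\cup\dots\cup M_{n-1}$. The sets $M_n$ partition $M\setminus\{p\}$. By compactness, each neighborhood of $p$ contains all but finitely many of them.

Choose $x_p\in U\cap K^{(\rho(p))}$, and a continuous $h:K\to[0,1]$ that vanishes outside $U$ and equals $1$ on an open neighborhood $V_0$ of $x_p$. Since $\rho(p_n)<\rho(p)$, every neighborhood of $x_p$ contains a point of $K^{(\rho(p_n))}$ other than $x_p$. We can therefore choose, recursively, disjoint open sets $U_n,V_n\subseteq V_{n-1}$ such that $U_n$ meets $K^{(\rho(p_n))}$ and $x_p\in V_n$. The sets $U_n$ are pairwise disjoint, miss $x_p$, and lie in $\{h=1\}\subseteq U$.

The inductive hypothesis for $M_n$ and $U_n$ provides maps $S_n$ and points $x_m\in U_n$ $(m\in M_n)$. Define
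\[
Sf=f(p)h+\sum_nS_nf_n,\qquad\text{where } f_n=f|_{M_n}-f(p).
\]
The functions $S_nf_n$ vanish outside the disjoint sets $U_n$. If there are infinitely many, then $\|S_nf_n\|\le\|f_n\|\to0$ by the continuity of $f$ at $p$. Hence the series converges uniformly and $Sf\in C(K)$.

Outside $\bigcup_nU_n$ we have $Sf=f(p)h$. On $U_n$ we have $Sf=f(p)+S_nf_n$, with values in
\[
f(p)+\conv\bigl(f_n(M_n)\cup\{0\}\bigr)\subseteq\conv f(M).
\]
Both (a) and (b) follow from these two formulas.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\alpha=0$ take the constant functions. Let $\alpha\ge1$ and $L=[1,\omega^\alpha]$. For $t\in L$, let $r(t)$ be the largest $\xi$ with $t\in L^{(\xi)}$. Since $t$ is isolated in $L^{(r(t))}=\{r\ge r(t)\}$, the function $r$ is a rank on $L$. The top of $L$ is $\omega^\alpha$, and $r(\omega^\alpha)=\alpha$.

On the countable compact space $M=L\sqcup(L\times L)$, put
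\[
\rho(t)=r(t),\qquad\rho(s,t)=r(s)\oplus r(t).
\]
As $\oplus$ is strictly increasing in each variable, a product of sets with tops $s$ and $t$ has top $(s,t)$. So $\rho$ is a rank. Since $\alpha<\alpha\odot2$, the point $p=(\omega^\alpha,\omega^\alpha)$ is the top of $M$, and $\rho(p)=\alpha\odot2$.

Let $S:C(M)\to C(K)$ be given by Lemma~\ref{lem:transfer} with $U=K$. Define a linear contraction $J:C(L)\to C(M)$ by
\[
Jf(t)=f(t),\qquad Jf(s,t)=\tfrac12\bigl(f(s)+\zeta f(t)\bigr).
\]
By property (a), the contraction $T=SJ$ satisfies the hypothesis of Lemma~\ref{lem:estimate}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
For (i)$\Rightarrow$(ii), apply Theorem~\ref{thm:main} with $\alpha=1$ and restrict the embedding to $c_0\subseteq C[1,\omega]$. The implication (ii)$\Rightarrow$(iii) is immediate. For (iii)$\Rightarrow$(i), suppose that $K''=\varnothing$. By Lemma~\ref{lem:necessary} with $\gamma=1$, every SPR subspace embeds into some $C(F)$ with $F$ compact and discrete, hence finite.
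\end{proof}

\subsection{The question of Freeman, Oikhberg, Pineau and Taylor}

The following complement relies on two published results about real Banach spaces.
\begin{itemize}
\item If $\omega\le\xi\le\eta<\omega_1$ and $\eta<\xi^\omega$, then $C[1,\xi]$ and $C[1,\eta]$ are isomorphic (Bessaga and Pe\l czy\'nski \cite{BP}).
\item If $F$ is a nonempty scattered compact Hausdorff space, then the Szlenk index $\Sz(C(F))$ is the least ordinal of the form $\omega^\xi$ with $F^{(\omega^\xi)}=\varnothing$ (Causey \cite{Cau}).
\end{itemize}
Recall also that $\Sz(X)\le\Sz(Y)$ whenever $X$ embeds isomorphically into $Y$.

\begin{corr}\label{cor:iso}
Let $\alpha,\beta$ be countable ordinals with $\omega^\beta\le\alpha<\omega^{\beta+1}$. Over either field, $C(K)$ has an SPR subspace isomorphic to $C[1,\omega^\alpha]$ if and only if $K^{(\omega^\beta\cdot2)}\ne\varnothing$.
\end{corr}

\begin{proof}
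Put $\gamma=\omega^\beta$, so that $\gamma\odot2=\gamma+\gamma=\omega^\beta\cdot2$. By \cite{BP}, complexified if necessary, $C[1,\omega^\alpha]$ is isomorphic to $C[1,\omega^\gamma]$. Sufficiency thus follows from Theorem~\ref{thm:main}, as in \cite[Corollary 3.6]{GHT}.

Conversely, suppose that such a subspace exists and that $K^{(\gamma+\gamma)}=\varnothing$. By Lemma~\ref{lem:necessary}, $C[1,\omega^\alpha]$ embeds into some $C(F)$ with $F^{(\gamma)}=\varnothing$. We may assume that the scalars are real: otherwise restrict to real-valued functions and replace $F$ by $F\sqcup F$. Then \cite{Cau} gives
\[
\omega^{\beta+1}=\Sz(C[1,\omega^\alpha])\le\Sz(C(F))\le\omega^\beta,
\]
a contradiction.
\end{proof}

In particular, the hypothesis of Theorem~\ref{thm:main} is necessary when $\alpha$ is a power of $\omega$. Moreover, $K^{(\alpha)}$ is infinite exactly when $K^{(\alpha+1)}\ne\varnothing$. So the isomorphic form of Question~\ref{question} has a positive answer if $\alpha+1\ge\omega^\beta\cdot2$, and otherwise $K=[1,\omega^{\alpha+1}]$ is a counterexample. For instance, $C[1,\omega^{\omega+1}]$ has no SPR subspace isomorphic to $C[1,\omega^\omega]$.

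The introduction of \cite{GHT} announces a positive answer for all countable $\alpha$, but the isomorphic statements proved there \cite[Corollaries 3.6 and 3.8]{GHT} assume that $\alpha\ge\omega^\beta\cdot2$. Corollary~\ref{cor:iso} shows that this assumption cannot be dropped for infinite $\alpha$.

\begin{thebibliography}{99}

\bibitem{ABFM} B.~Alexeev, A.~S.~Bandeira, M.~Fickus and D.~G.~Mixon, \emph{Phase retrieval with polarization}, SIAM J. Imaging Sci. \textbf{7} (2014), 35--66.

\bibitem{BP} C.~Bessaga and A.~Pe\l czy\'nski, \emph{Spaces of continuous functions (IV)}, Studia Math. \textbf{19} (1960), 53--62.

\bibitem{CGH} M.~Cam\'u\~nez, E.~Garc\'ia-S\'anchez and D.~de Hevia, \emph{A characterization of complex stable phase retrieval in Banach lattices}, arXiv:2504.06693.

\bibitem{Cau} R.~M.~Causey, \emph{Szlenk and $w^*$-dentability indices of $C(K)$}, J. Math. Anal. Appl. \textbf{447} (2017), 834--845.

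\bibitem{FOPT} D.~Freeman, T.~Oikhberg, B.~Pineau and M.~A.~Taylor, \emph{Stable phase retrieval in function spaces}, Math. Ann. \textbf{390} (2024), 1--43.

\bibitem{GH} E.~Garc\'ia-S\'anchez and D.~de Hevia, \emph{Isometric embeddings into $C(K)$-spaces doing stable phase retrieval}, arXiv:2512.08110.

\bibitem{GHT} E.~Garc\'ia-S\'anchez, D.~de Hevia and M.~A.~Taylor, \emph{On the existence of large subspaces of $C(K)$ that perform stable phase retrieval}, arXiv:2512.08114.

\bibitem{PS} A.~Pe\l czy\'nski and Z.~Semadeni, \emph{Spaces of continuous functions (III)}, Studia Math. \textbf{18} (1959), 211--222.

\bibitem{RS} J.~Rondo\v{s} and D.~Sobota, \emph{On embedding separable spaces $\mathcal C(L)$ in arbitrary spaces $\mathcal C(K)$}, arXiv:2408.08016.

\bibitem{Tel} R.~Telg\'arsky, \emph{Derivatives of Cartesian product and dispersed spaces}, Colloq. Math. \textbf{19} (1968), 59--66.

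\end{thebibliography}

\end{document}
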